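\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}
\def\da{\mathsf{Data}}
\def\A{\mathsf{A}}
\def\R{\mathbb{R}}
\def\Ls{\mathcal{L}_s}
\newcommand{\eps}{\varepsilon}

\title{Schauder-type Estimates for Nonlocal Parabolic Systems\\ by Freezing the Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Schauder-type estimate of Chen, Hu and Nguyen for parabolic systems governed by a variable-coefficient pseudo-differential operator of any order $s>0$, in critical time-weighted H\"older and Besov norms.

We freeze the symbol in the frequency variable rather than in the space variable. On functions whose spectrum lies in a narrow ball, the operator is multiplication by a coercive matrix up to a small error, so the system becomes an ordinary differential equation at each point. No fundamental solution is needed. The spatial regularity of the symbol enters only through one commutator, which is bounded by Taylor's formula.

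The same argument covers the whole range of parameters, including integer values of the order and of the critical index.
\end{abstract}

\section{Introduction}

Many interface problems in fluid dynamics reduce, once the bulk flow is eliminated, to a quasilinear parabolic system
\begin{equation*}
\partial_tU+A(\nabla U,\nabla)U=\mathcal N(U)
\end{equation*}
whose principal part is nonlocal and of order $s$. Two examples are the Muskat problem with surface tension ($s=3$) and the Peskin problem ($s=1$). For Lipschitz data the coefficients are merely bounded at time zero, and at time $t$ they are smooth only on the length scale $t^{1/s}$. A well-posedness theory at this regularity therefore requires linear estimates that respect the parabolic scaling.

The model is the heat equation $\partial_tu-\Delta u=\operatorname{div}F$, for which
\begin{equation*}
\sup_{t>0}\big(\|u(t)\|_{L^\infty}+t^{\frac{1+a}{2}}\|\nabla u(t)\|_{\dot C^a}\big)\lesssim_a\|u_0\|_{L^\infty}+\sup_{t>0}t^{\frac{1+a}{2}}\|F(t)\|_{\dot C^a},\qquad 0<a<1.
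\end{equation*}
Variable coefficients are classically treated by freezing them at a point in space, as in the elliptic theory \cite{GT}. Chen, Hu and Nguyen \cite[Theorem 1.1]{CHN1} used a version of this method to obtain a scale-invariant estimate for systems of arbitrary order, and they based their results on the Muskat and Peskin problems on it. In this paper we reprove their estimate by a more elementary method. We do not revisit the applications.

\subsection{Schauder-type estimates for parabolic systems}

For $T\in(0,\infty]$ and $u:(0,T)\times\R^d\to\R^N$, consider the Cauchy problem
\begin{equation}\label{eq}
\partial_tu+\Ls u=f\quad\text{in }(0,T)\times\R^d,\qquad u|_{t=0}=u_0.
\end{equation}
The setting is that of \cite{CHN1}.

\medskip\noindent
1. {\bf Parameters.} Fix $0<b<s$, an integer $m\geq1$, and $\kappa\in(s-b,s)$ with $\kappa+b\notin\mathbb N$. Put $\kappa_0=b-s+\kappa$, and fix
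\begin{equation}\label{eta}
0<\eta<\min\{1,\ s-b,\ \kappa_0\}.
\end{equation}
This includes every choice allowed in \cite{CHN1}, where $\kappa,\kappa_0\notin\mathbb N$ and $\eta$ is restricted further.

\medskip\noindent
2. {\bf Force.} We assume that the following quantity is finite:
\begin{equation*}
\da_T(f)=\sup_{0<t\leq T}\Big(t^{\frac\kappa s}\|f(t)\|_{\dot C^{\kappa_0}}+t^{\frac{m+\kappa}s}\|f(t)\|_{\dot C^{m+\kappa_0}}\Big).
\end{equation*}

\noindent
3. {\bf Operator.} Let
\begin{equation}\label{op}
\Ls u(t,x)=(2\pi)^{-\frac d2}\int_{\R^d}\A(t,x,\xi)\hat u(t,\xi)e^{ix\cdot\xi}\,d\xi .
\end{equation}
The matrix $\A(t,x,\xi)\in\R^{N\times N}$ need not be symmetric. For some $0<c_0<c_1$, all $t,x$, all $\xi\neq0$ and all $z\in\R^N$, it satisfies
\begin{equation}\label{coer}
z\cdot\A(t,x,\xi)z\geq c_0|\xi|^s|z|^2,\qquad\sum_{l\leq d+s+2}|\xi|^{l-s}|\nabla_\xi^l\A(t,x,\xi)|\leq c_1.
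\end{equation}
Its regularity in $x$ is measured by
\begin{equation}\label{BT}
\|\A\|_{B_T}=\sup_{\substack{0<t\leq T\\ \xi\neq0}}\ \sum_{l\leq d+s+2}|\xi|^{l-s}\Big(t^{\frac\eta s}\|\nabla_\xi^l\A(t,\cdot,\xi)\|_{\dot C^\eta}+t^{\frac{m+\kappa}s}\|\nabla_\xi^l\A(t,\cdot,\xi)\|_{\dot C^{m+\kappa}}\Big).
\end{equation}

\noindent
4. {\bf Critical seminorms.} Set
\begin{align*}
\|u\|_T&=\sup_{0<t\leq T}\Big(\|u(t)\|_{\dot C^b}+t^{\frac{m+\kappa}s}\|u(t)\|_{\dot C^{m+\kappa+b}}\Big),\\
\|u\|_{T,*}&=\sup_{0<t\leq T}\Big(t^{\frac\eta s}\|u(t)\|_{\dot C^{b+\eta}}+t^{\frac{m+\kappa}s}\|u(t)\|_{\dot C^{m+\kappa+b}}\Big).
\end{align*}

\noindent
5. {\bf Solutions.} We read \eqref{eq} in the sense of tempered distributions. That is, for every Schwartz function $\varphi$ and every $x$, the function $t\mapsto(\varphi*u(t))(x)$ is locally absolutely continuous on $(0,T]$, has derivative $(\varphi*(f-\Ls u)(t))(x)$, and tends to $(\varphi*u_0)(x)$ as $t\to0$.

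\begin{theorem}[Chen--Hu--Nguyen]\label{main}
Assume \eqref{coer} and $\|\A\|_{B_T}<\infty$. Let $u\in C((0,T],\dot C^b)\cap L^\infty_{loc}((0,T],\dot C^{m+\kappa+b})$ solve \eqref{eq}. Then
\begin{align}
\|u\|_T&\lesssim\|u_0\|_{\dot C^b}+\da_T(f)+\|\A\|_{B_T}\|u\|_{T,*},\label{m1}\\
\|u\|_{T,*}&\lesssim\|u_0\|_{\dot B^b_{\infty,\infty}}+\da_T(f)+\|\A\|_{B_T}\|u\|_{T,*},\label{m2}
\end{align}
with constants depending only on $d,s,m,\kappa,b,\eta,c_0,c_1$. Moreover, there is $\eps_0>0$, depending only on the same parameters, with the following property. If $\|\A\|_{B_T}\leq\eps_0$ and
\begin{equation}\label{fin}
\|u\|_{T,*}<\infty\qquad\text{or}\qquad\liminf_{t\to0}\|u(t)\|_{\dot B^b_{\infty,\infty}}<\infty,
\end{equation}
then
\begin{equation}\label{m3}
\|u\|_T\lesssim\|u_0\|_{\dot C^b}+\da_T(f),\qquad\|u\|_{T,*}\lesssim\|u_0\|_{\dot B^b_{\infty,\infty}}+\da_T(f).
\end{equation}
\end{theorem}

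\begin{remark}
Condition \eqref{fin} is implicit in \cite{CHN1}. There the sense of the initial condition is not specified, and \eqref{m3} is obtained by absorbing $\|u\|_{T,*}$, which presupposes that this quantity is finite. The second alternative in \eqref{fin} holds whenever $u_0$ is attained strongly or weakly-$*$ in $\dot C^b$ or in $\dot B^b_{\infty,\infty}$. Without such a condition \eqref{m3} is false, see Remark \ref{ex}.
\end{remark}

\subsection{Earlier works and the idea of the proof}

The proof in \cite{CHN1} develops a method from \cite{CHN0}, which is also the basis of the sequel \cite{CHN2}. It freezes the symbol at a point $x_0$ and constructs the matrix-valued fundamental solution of the frozen system. The frequency derivatives of this kernel are bounded by induction and converted into pointwise and weighted difference estimates. The three terms of Duhamel's formula are then estimated at $x_0=x$. The remainder term requires double differences, with separate cases for integer and non-integer $b$ and $s$. For second-order and kinetic equations, Hao, Wu and Zhang \cite{HWZ} had combined freezing in space with the Littlewood--Paley decomposition. Their method also rests on weighted estimates for a fundamental solution.

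For scalar nonlocal equations of order less than two, kernels can be avoided by the frequency localized maximum principle of Wang and Zhang \cite{WZ}. Together with a commutator estimate it yields Schauder estimates; see Ling and Zhao \cite{LiZ} and Cheng, Hao and Zhang \cite{CHZ}. On dyadic annuli, however, this principle already fails for the Laplacian \cite{Li,CR}, and Li and Sire \cite{LS} showed that its $L^p$ analogue fails for large $p$ when the order exceeds two. Two recent papers extend its scope. Choi and Ryu \cite{CR} recover it in an equivalent norm for second-order equations with coefficients independent of $x$. Li and Zhao \cite{LZ} cut each annulus into cones and obtain it for anisotropic stable operators of order less than one, using the positivity of the L\'evy measure.

We follow the scheme of these papers: localize in frequency, apply a maximum principle, and estimate a commutator. The closest to ours is \cite{LZ}. Our observation is that if each annulus is cut into finitely many \emph{small balls}, then the maximum principle holds for every symbol satisfying \eqref{coer}. The reason is the familiar principle behind wave packet decompositions \cite{CF}, that a symbol is nearly constant on a small region. If the spectrum of $v$ lies within distance $\delta|\xi_0|$ of $\xi_0$, then
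\begin{equation*}
\Ls v(t,x)=\A(t,x,\xi_0)v(t,x)+O\big(\delta|\xi_0|^s\|v(t)\|_{L^\infty}\big),
\end{equation*}
and for small $\delta$ the coercivity of the matrix $\A(t,x,\xi_0)$ dominates the error. This step uses no positivity of a kernel, no restriction on $s$ or $N$, and no regularity in $x$. The proof of Theorem \ref{main} then needs only one multiplier bound, Gronwall's lemma and Taylor's formula.

\subsection{Organization of the article}
Section \ref{sec2} contains the proof of Theorem \ref{main}. The textbook facts on H\"older and Besov seminorms that it uses are recalled, with proofs, in the Appendix.

\section{Proof of the Schauder-type estimate}\label{sec2}

\subsection{Notations}
\begin{itemize}
\item \textit{Seminorms.} We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\R^d)$. For an integer $k\geq0$, $\|g\|_{\dot C^k}=\|\nabla^kg\|_\infty$. For $0<\beta<1$, $\|g\|_{\dot C^{k+\beta}}$ is the $\beta$-H\"older seminorm of $\nabla^kg$. In both cases, $g(x-y)$ differs from its Taylor polynomial at $x$ of degree $<\gamma$ by $O(|y|^\gamma\|g\|_{\dot C^\gamma})$.

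\item \textit{Dyadic decomposition.} Fix a smooth $\phi$ supported in $\{\frac34\leq|\xi|\leq\frac83\}$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}\xi)=1$ for $\xi\neq0$. With $D=-i\nabla$, set
\[
\Delta_j=\phi(2^{-j}D),\qquad S_J=\mathrm{Id}-\sum_{j\geq J}\Delta_j,\qquad\|g\|_{\dot B^\gamma_{\infty,\infty}}=\sup_j2^{j\gamma}\|\Delta_jg\|_\infty .
\]

\item \textit{Multipliers.} For a matrix-valued function $a$ on $\R^d\setminus\{0\}$, let
\[
\|a\|_{\mathcal M}=\max_{l\leq d+1}\ \sup_{\xi\neq0}|\xi|^{l-s}|\nabla^la(\xi)|.
\]
The spectrum of $w$ is $\operatorname{supp}\hat w$. If $w$ is bounded and its spectrum is compact and avoids $0$, then $a(D)w$ is defined by convolution, after multiplying $a$ by a cutoff equal to $1$ near the spectrum. For such $w$ we have $\Ls w(x)=(\A(t,x,D)w)(x)$.

\item \textit{The operator on growing functions.} For $u$ as in Theorem \ref{main}, formula \eqref{op} is understood as $\Ls u=\sum_j\Ls\Delta_ju$. Since $b<s<m+\kappa+b$, Lemmas \ref{freeze} and \ref{besov} show that this series converges absolutely and uniformly for each $t>0$.

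\item \textit{Weights.} We put $n=m+\kappa$ and, for $0\leq\alpha<n$,
\[
\omega_\alpha(r)=\min\{r^{-\alpha},r^{-n}\}=\begin{cases}r^{-\alpha},&0<r\leq1,\\ r^{-n},&r\geq1.\end{cases}
\]
\end{itemize}

\subsection{Proof of Theorem \ref{main}}

No constant will depend on $T$, so we may assume $T<\infty$. Steps 1 and 2 provide the maximum principle and the commutator estimate, and Step 3 combines them to prove \eqref{m2}. Steps 4 and 5 deduce \eqref{m1} and \eqref{m3}.

\medskip\noindent
\textbf{Step 1: Freeze the frequency.}

\begin{lemma}\label{freeze}
Let $0<\delta\leq\frac14$ and $\lambda=|\xi_0|>0$. If $w\in L^\infty$ has spectrum in $\{|\xi-\xi_0|\leq\delta\lambda\}$, then
\begin{equation}\label{fr}
\|a(D)w-a(\xi_0)w\|_\infty\leq C_*\delta\lambda^s\|a\|_{\mathcal M}\|w\|_\infty,
\end{equation}
where $C_*=C_*(d,s)$. In particular, $\|a(D)w\|_\infty\lesssim\lambda^s\|a\|_{\mathcal M}\|w\|_\infty$.
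\end{lemma}

\begin{proof}
Fix a smooth $\chi$ supported in $\{|\zeta|\leq2\}$ and equal to $1$ near the closed unit ball. Set
\[
\sigma(\zeta)=\chi(\zeta)\big(a(\xi_0+\delta\lambda\zeta)-a(\xi_0)\big).
\]
On the support of $\chi$ we have $\frac\lambda2\leq|\xi_0+\delta\lambda\zeta|\leq\frac{3\lambda}2$. The mean value theorem and the chain rule therefore give $\|\sigma\|_{C^{d+1}}\leq C(d,s)\delta\lambda^s\|a\|_{\mathcal M}$. Integrating by parts $d+1$ times, we find that the kernel of $\sigma(D)$ is bounded by $C(d,s)\delta\lambda^s\|a\|_{\mathcal M}(1+|y|)^{-d-1}$. Now $a(D)-a(\xi_0)$ acts on $w$ as the multiplier $\sigma(\frac{\xi-\xi_0}{\delta\lambda})$, and translating or dilating a multiplier does not change the $L^1$ norm of its kernel. Young's inequality gives \eqref{fr}.
\end{proof}

From now on we fix
\begin{equation*}
\delta=\min\Big\{\frac14,\ \frac{c_0}{2C_*c_1}\Big\}.
\end{equation*}
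Cover $\operatorname{supp}\phi$ by finitely many balls $\{|\xi-\xi_k|<\delta|\xi_k|\}$, $1\leq k\leq K$, with $\xi_k\in\operatorname{supp}\phi$. Multiplying $\phi$ by a subordinate smooth partition of unity, write $\phi=\phi_1+\dots+\phi_K$. We call each operator $P=\phi_k(2^{-j}D)$ a \emph{block}, and we attach to it
\[
\xi_P=2^j\xi_k,\qquad\lambda_P=|\xi_P|\sim2^j,\qquad B_P=\{|\xi-\xi_P|\leq\delta\lambda_P\}.
\]
The kernel $p$ of $P$ is a Schwartz function with spectrum in $B_P$. By scaling,
\begin{equation}\label{mom}
\int_{\R^d}|y|^\theta|p(y)|\,dy\lesssim_\theta\lambda_P^{-\theta},\qquad\theta\geq0.
\end{equation}
Each $\Delta_j$ is the sum of $K$ blocks, so sums over blocks behave like dyadic sums.

\begin{lemma}[Maximum principle]\label{maxp}
Let $P$ be a block and $c=c_0/2$. Suppose that $v\in C((0,T],L^\infty)$ has spectrum in $B_P$, and that
\[
|\partial_tv+\Ls v|(t,x)\leq G(t)\quad\text{with }G\in L^1(0,T),\qquad v(t,x)\to v_0(x)\quad\text{as }t\to0,
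\]
where $v(\cdot,x)$ is locally absolutely continuous for each $x$. Then
\begin{equation*}
\|v(t)\|_\infty\leq e^{-c\lambda_P^st}\|v_0\|_\infty+\int_0^te^{-c\lambda_P^s(t-\tau)}G(\tau)\,d\tau .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\mu=c\lambda_P^s$. For each fixed $(t,x)$, apply \eqref{fr} to $a=\A(t,x,\cdot)$, which satisfies $\|a\|_{\mathcal M}\leq c_1$. By the choice of $\delta$,
\begin{equation}\label{ode}
\big|\partial_tv(t,x)+\A(t,x,\xi_P)v(t,x)\big|\leq G(t)+\mu\|v(t)\|_\infty .
\end{equation}
In particular $|\partial_tv|\leq G+C\mu\|v\|_\infty$, so Gronwall's lemma, applied backward from $T$, shows that $v$ is bounded up to $t=0$.

Since $\A$ is real, \eqref{coer} gives $\operatorname{Re}\big(\bar z\cdot\A(t,x,\xi_P)z\big)\geq2\mu|z|^2$ for $z\in\mathbb C^N$. Hence \eqref{ode} implies, for each $x$ and almost every $t$,
\[
\partial_t|v(t,x)|+2\mu|v(t,x)|\leq G(t)+\mu\|v(t)\|_\infty .
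\]
Multiply by $e^{2\mu t}$, integrate in time, and take the supremum over $x$. The function $Y(t)=e^{2\mu t}\|v(t)\|_\infty$ then satisfies
\[
Y(t)\leq\|v_0\|_\infty+\int_0^te^{2\mu\tau}G(\tau)\,d\tau+\mu\int_0^tY(\tau)\,d\tau .
\]
Gronwall's lemma gives $Y(t)\leq e^{\mu t}\|v_0\|_\infty+\int_0^te^{\mu(t+\tau)}G(\tau)\,d\tau$, which is the claim.
\end{proof}

\noindent
\textbf{Step 2: The commutator.}

\begin{lemma}\label{comm}
Let $P,Q$ be blocks, and let $w\in L^\infty$ have spectrum in $B_Q$. At each time $t\in(0,T]$, the commutator $[P,\Ls]=P\Ls-\Ls P$ satisfies
\begin{equation*}
\|[P,\Ls]w\|_\infty\lesssim(\lambda_Pt^{\frac1s})^{-\theta}\,\|\A\|_{B_T}\,\lambda_Q^s\|w\|_\infty
\end{equation*}
for $\theta=\eta$. If $B_P\cap B_Q=\emptyset$, this also holds for $\theta=n$.
\end{lemma}

\begin{proof}
Write $\A_x=\A(t,x,\cdot)$, and let
\[
R_{x,y}=\A_{x-y}-\sum_{|\beta|<\theta}\frac{(-y)^\beta}{\beta!}\,\partial_x^\beta\A_x
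\]
be the Taylor remainder of order $\theta$. Interpolation between \eqref{coer} and \eqref{BT} shows that each $\|\partial_x^\beta\A_x\|_{\mathcal M}$ is finite. We claim that in both cases
\begin{equation}\label{id}
[P,\Ls]w(x)=\int_{\R^d}p(y)\,\big(R_{x,y}(D)w\big)(x-y)\,dy .
\end{equation}
For $\theta=\eta$ we have $R_{x,y}=\A_{x-y}-\A_x$, and \eqref{id} holds because $P$ commutes with the multiplier $\A_x(D)$. For $\theta=n$, each additional term is a multiple of the convolution of $y^\beta p(y)$ with the bounded function $(\partial_x^\beta\A_x)(D)w$. These two functions have spectra in $B_P$ and $B_Q$ respectively, so their convolution vanishes when the balls are disjoint.

Taylor's formula for $\nabla_\xi^l\A(t,\cdot,\xi)$, $l\leq d+1$, together with \eqref{BT}, gives
\[
\|R_{x,y}\|_{\mathcal M}\lesssim|y|^\theta t^{-\frac\theta s}\|\A\|_{B_T}.
\]
We bound the integrand in \eqref{id} by Lemma \ref{freeze} and conclude by \eqref{mom}.
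\end{proof}

\noindent
\textbf{Step 3: Proof of \eqref{m2}.}

Let $E$ be the right-hand side of \eqref{m2}. We may assume $E<\infty$. For a block $P$ write $r_P=\lambda_Pt^{1/s}$. By Lemma \ref{besov}(i), the definitions of $\|u\|_{T,*}$ and $\da_T(f)$ give
\begin{equation}\label{blocks}
\|Pu(t)\|_\infty\lesssim\lambda_P^{-b}\omega_\eta(r_P)\|u\|_{T,*},\qquad\|Pf(t)\|_\infty\lesssim\lambda_P^{s-b}\omega_\kappa(r_P)\,\da_T(f).
\end{equation}
Since $\eta<s-b<n$, we have $\sum_Qr_Q^{s-b}\omega_\eta(r_Q)\lesssim1$. Hence
\begin{equation}\label{sum}
\|\Ls u(t)\|_\infty\lesssim\sum_Q\lambda_Q^s\|Qu(t)\|_\infty\lesssim t^{-\frac{s-b}s}\|u\|_{T,*}.
\end{equation}

Fix $P$, and abbreviate $\lambda=\lambda_P$, $r=r_P$. We apply Lemma \ref{comm} to each term of $[P,\Ls]u=\sum_Q[P,\Ls]Qu$. Only a bounded number of balls $B_Q$ meet $B_P$, and these have $\lambda_Q\sim\lambda$; for them we use $\theta=\eta$ and \eqref{blocks}. For all other $Q$ both values of $\theta$ are allowed, which gives the factor $\omega_\eta(r)$, and we sum by \eqref{sum}. Since $t^{-\frac{s-b}s}=\lambda^{s-b}r^{-(s-b)}$, the result is
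\begin{align*}
\|[P,\Ls]u(t)\|_\infty&\lesssim\lambda^{s-b}\big(r^{-\eta}+r^{-(s-b)}\big)\,\omega_\eta(r)\,\|\A\|_{B_T}\|u\|_{T,*}\\
&\lesssim\lambda^{s-b}\omega_\kappa(r)\,\|\A\|_{B_T}\|u\|_{T,*}.
\end{align*}
The last inequality is clear for $r\geq1$. For $r\leq1$ it follows from $2\eta<\eta+s-b<\kappa$, see \eqref{eta}. Thus the commutator obeys the same bound as the force.

The function $v=Pu$ solves $\partial_tv+\Ls v=Pf-[P,\Ls]u$. Lemma \ref{maxp} therefore applies with $v_0=Pu_0$ and $G(\tau)=CE\lambda^{s-b}\omega_\kappa(\lambda\tau^{1/s})$, which is integrable because $\kappa<s$. With $\rho=\lambda^st=r^s$ and the substitution $\tau'=\lambda^s\tau$, we get
\begin{equation*}
\lambda^b\|Pu(t)\|_\infty\lesssim E\Big(e^{-c\rho}+\int_0^\rho e^{-c(\rho-\tau')}\,\omega_\kappa(\tau'^{\,1/s})\,d\tau'\Big).
\end{equation*}
For $\rho\leq1$ the integral is bounded. For $\rho\geq1$, the part over $[0,\frac\rho2]$ is $O(e^{-c\rho/2}\rho^{1-\kappa/s})$ and the part over $[\frac\rho2,\rho]$ is $O(\rho^{-n/s})$. Consequently
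\begin{equation}\label{key}
\lambda_P^b\|Pu(t)\|_\infty\lesssim E\,\omega_0(r_P)\qquad\text{for every block }P.
\end{equation}
As $n+b\notin\mathbb N$ and $0<\eta<n$, Lemma \ref{besov}(iii) now yields
\[
t^{\frac ns}\|u(t)\|_{\dot C^{n+b}}\lesssim E\sup_Pr_P^n\omega_0(r_P)\leq E,\qquad t^{\frac\eta s}\|u(t)\|_{\dot C^{b+\eta}}\lesssim E\sum_Pr_P^\eta\omega_0(r_P)\lesssim E .
\]
This proves \eqref{m2}.

\medskip\noindent
\textbf{Step 4: Proof of \eqref{m1}.}

Fix $t\in(0,T]$ and choose $J$ with $2^J\sim t^{-1/s}$. Lemma \ref{besov}(ii) controls the high frequencies:
\[
\|u(t)-S_Ju(t)\|_{\dot C^b}\lesssim t^{\frac\eta s}\|u(t)\|_{\dot C^{b+\eta}}\leq\|u\|_{T,*}.
\]
For the low frequencies we integrate the equation. Note that $b-\kappa_0=s-\kappa>0$. By Lemma \ref{besov}(ii) and \eqref{sum},
\[
\|S_J(f-\Ls u)(\tau)\|_{\dot C^b}\lesssim t^{-\frac{s-\kappa}s}\tau^{-\frac\kappa s}\da_T(f)+t^{-\frac bs}\tau^{-\frac{s-b}s}\|u\|_{T,*}.
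\]
Integration over $(t_0,t)$ gives $\|S_Ju(t)-S_Ju(t_0)\|_{\dot C^b}\lesssim\da_T(f)+\|u\|_{T,*}$, uniformly in $t_0\in(0,t)$. As $t_0\to0$, the function $S_Ju(t_0)$ and all its derivatives converge pointwise to those of $S_Ju_0$. Since $\|S_Ju_0\|_{\dot C^b}\lesssim\|u_0\|_{\dot C^b}$, we obtain
\begin{equation}\label{end}
\|u\|_T\lesssim\|u_0\|_{\dot C^b}+\da_T(f)+\|u\|_{T,*}.
\end{equation}
Inserting \eqref{m2} and using $\|u_0\|_{\dot B^b_{\infty,\infty}}\lesssim\|u_0\|_{\dot C^b}$ proves \eqref{m1}.

\medskip\noindent
\textbf{Step 5: Proof of \eqref{m3}.}

Let $C_0$ be the constant in \eqref{m2}, and take $\eps_0=1/(2C_0)$. If $\|u\|_{T,*}<\infty$, the last term of \eqref{m2} can be absorbed. This gives the second estimate in \eqref{m3}, and the first then follows from \eqref{end}.

It remains to show that the second alternative in \eqref{fin} implies the first. For $t_0\in(0,T)$, the function $u(t_0+\cdot)$ solves \eqref{eq} on $(0,T-t_0]$ with translated symbol and force. The translation does not increase $\|\A\|_{B_T}$ or $\da_T(f)$, because the time weights are increasing. The seminorm $\|u(t_0+\cdot)\|_{T-t_0,*}$ is finite by the assumed regularity of $u$. The case already proved thus gives
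\[
\|u(t_0+\cdot)\|_{T-t_0,*}\leq2C_0\big(\|u(t_0)\|_{\dot B^b_{\infty,\infty}}+\da_T(f)\big).
\]
Letting $t_0\to0$ along a sequence on which the right-hand side is bounded, we find $\|u\|_{T,*}<\infty$. Theorem \ref{main} is proved.\hfill\rule{0.5em}{0.5em}

\begin{remark}\label{ex}
Condition \eqref{fin} cannot be dropped, even if $u_0$ is attained in $L^1$. Take $d=1$ and $s=N=2$, identify $\R^2$ with $\mathbb C$, and let $z=1+i$ and $0<\eps\leq\frac18$. Put
\[
u(t,x)=t^{\eps-\frac12}\exp\Big(-\frac{x^2}{4zt}\Big),\qquad a(y)=z+\frac{4\eps z^2}{y^2-2z}.
\]
With $y=x/\sqrt t$ one computes $\partial_tu=z\partial_x^2u+\frac\eps tu$ and $\partial_x^2u=\frac{y^2-2z}{4z^2t}u$. Hence $\partial_tu=a(x/\sqrt t)\,\partial_x^2u$. Since $|y^2-2z|\geq2$, the symbol $\A=a(x/\sqrt t)\xi^2$ satisfies \eqref{coer} with $c_0=\frac12$ and $c_1$ independent of $\eps$, and $\|\A\|_{B_T}\lesssim\eps$. Moreover $\|u(t)\|_{L^1}=Ct^\eps\to0$ as $t\to0$. So $u$ is a nonzero solution in the class of Theorem \ref{main} with $f=0$ and $u_0=0$, and \eqref{m3} fails.
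\end{remark}

\section{Appendix: H\"older and Besov seminorms}

The following facts are standard; see \cite[Chapter 2]{BCD}. We include the proof to make clear that integer exponents and polynomials cause no difficulty. It uses the interpolation inequality for H\"older seminorms and Bernstein's inequality $\|\Delta_jg\|_{\dot C^\gamma}\lesssim2^{j\gamma}\|\Delta_jg\|_\infty$.

\begin{lemma}\label{besov}
Let $g$ be a tempered distribution.

\noindent
(i) For $\gamma>0$,
\[
\sup_P\lambda_P^\gamma\|Pg\|_\infty\sim\|g\|_{\dot B^\gamma_{\infty,\infty}}\lesssim\|g\|_{\dot C^\gamma}.
\]
(ii) For $\gamma,\gamma'\geq0$,
\begin{align*}
\|S_Jg\|_{\dot C^{\gamma'}}&\lesssim2^{J(\gamma'-\gamma)}\|g\|_{\dot C^\gamma}\qquad\text{if }\gamma\leq\gamma',\\
\|g-S_Jg\|_{\dot C^{\gamma'}}&\lesssim2^{J(\gamma'-\gamma)}\|g\|_{\dot C^\gamma}\qquad\text{if }\gamma>\gamma'.
\end{align*}
(iii) If $g\in\dot C^b$ and $\gamma>b$, then $\|g\|_{\dot C^\gamma}\lesssim\sum_P\lambda_P^\gamma\|Pg\|_\infty$. For $\gamma\notin\mathbb N$ the sum may be replaced by the supremum.
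\end{lemma}

\begin{proof}
(i) The equivalence holds because $\Delta_j$ is a sum of $K$ blocks, each of which is bounded on $L^\infty$ and satisfies $P=P(\Delta_{j-1}+\Delta_j+\Delta_{j+1})$. The kernel of $\Delta_j$ annihilates polynomials. Subtracting from $g$ its Taylor polynomial of degree $<\gamma$ gives $\|\Delta_jg\|_\infty\lesssim2^{-j\gamma}\|g\|_{\dot C^\gamma}$.

(ii) For $\gamma'=\gamma$ the first bound is Young's inequality. For an integer $\gamma'>\gamma$, the kernel of $\nabla^{\gamma'}S_J$ annihilates polynomials of degree $<\gamma'$, and we argue as in (i). The other values of $\gamma'$ follow by interpolation. For the second bound, sum Bernstein's inequality over $j\geq J$ and use (i).

(iii) By (ii), $\|S_Jg\|_{\dot C^\gamma}\to0$ as $J\to-\infty$. It therefore suffices to bound $\sum_{j\geq J}\Delta_jg$ uniformly in $J$, and the first claim follows from Bernstein's inequality. If $\gamma=k+\beta$ with $k$ an integer and $0<\beta<1$, then
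\[
\sum_j|\nabla^k\Delta_jg(x)-\nabla^k\Delta_jg(y)|\lesssim\|g\|_{\dot B^\gamma_{\infty,\infty}}\sum_j2^{-j\beta}\min\{1,2^j|x-y|\}\lesssim\|g\|_{\dot B^\gamma_{\infty,\infty}}|x-y|^\beta,
\]
which gives the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. {\em Fourier Analysis and Nonlinear Partial Differential Equations.} Springer, 2011.

\bibitem{CHN0} K. Chen, R. Hu and Q.-H. Nguyen. {\em Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry.} arXiv:2407.05313.

\bibitem{CHN1} K. Chen, R. Hu and Q.-H. Nguyen. {\em Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics.} arXiv:2604.10682.

\bibitem{CHN2} K. Chen, R. Hu and Q.-H. Nguyen. {\em Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension.} arXiv:2606.12388.

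\bibitem{CHZ} M. Cheng, Z. Hao and X. Zhang. {\em Averaging principle for SDEs with singular drifts driven by $\alpha$-stable processes.} arXiv:2409.12706.

\bibitem{CR} J.-H. Choi and J. Ryu. {\em A frequency localized maximum principle and its applications to time fractional equations with rough coefficients.} arXiv:2610.24476.

\bibitem{CF} A. C\'ordoba and C. Fefferman. {\em Wave packets and Fourier integral operators.} Comm. Partial Differential Equations, 3:979--1005, 1978.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order.} Springer, 1977.

\bibitem{HWZ} Z. Hao, M. Wu and X. Zhang. {\em Schauder's estimate for nonlocal kinetic equations and its applications.} arXiv:1903.09967.

\bibitem{Li} D. Li. {\em On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities.} Math. Res. Lett., 20:933--945, 2013.

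\bibitem{LS} D. Li and Y. Sire. {\em Remarks on the Bernstein inequality for higher order operators and related results.} arXiv:2109.07952.

\bibitem{LZ} Y. Li and G. Zhao. {\em On the Schauder estimates for non-local equations with drift: the supercritical case.} arXiv:2608.09051.

\bibitem{LiZ} C. Ling and G. Zhao. {\em Nonlocal elliptic equation in H\"older space and the martingale problem.} arXiv:1907.00588.

\bibitem{WZ} H. Wang and Z. Zhang. {\em A frequency localized maximum principle applied to the 2D quasi-geostrophic equation.} Comm. Math. Phys., 301:105--129, 2011.

\end{thebibliography}
\end{document}
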